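\documentclass[a4paper,11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sfb}{\overline\sigma_\varphi}
\newcommand{\ph}{\hat\varphi}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{A Smirnov-Bickel-Rosenblatt theorem for all bounded,
compactly-supported wavelets
\footnotetext{\emph{Mathematics subject classification 2020.} 62G20 (Primary);
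42C40, 60G70, 62G15 (Secondary)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The supremum norm of the variance term of a wavelet estimator is known to have
a Gumbel limit when the periodised square of the scaling function has a unique,
nondegenerate maximum. Bull checked this condition by computer for Daubechies
wavelets and symlets with \(N=6,\dots,20\) vanishing moments, and conjectured it
for larger \(N\) and for other bases. We show that the Gumbel limit needs no such
condition: it holds for every bounded, compactly-supported scaling function. We
find the exact range of levels over which it is uniform, and give thresholds
with polynomially small relative error. We then prove Bull's conjecture for all
\(N\ge21,\) and every choice of spectral factor, which yields the classical
centring constants. For general smooth wavelets, we show the conjecture is false.
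\end{abstract}

\section{Introduction}
\label{sec:introduction}

A confidence band for an unknown function \(f,\) centred at an estimate
\(\hat f,\) must allow for the size of the variance term
\[\norm{\hat f-\E\hat f}_\infty\coloneqq\sup_{x\in[0,1]}\abs{\hat f(x)-\E\hat f(x)}.\]
For histograms \citep{smirnov} and kernel estimates \citep{br}, this term is
asymptotically Gumbel, once suitably normalised. Limits of this kind are called
Smirnov-Bickel-Rosenblatt theorems.

For a wavelet estimate with scaling function \(\varphi,\) the underlying Gaussian
process is not stationary. Its variance is proportional to the periodic function
\[\sigma_\varphi^2(t)\coloneqq\sum_{k\in\Z}\varphi(t-k)^2,\]
and the known limit theorems depend on the shape of this function near its
maximum. \citet{gn} dealt with Battle-Lemari\'e wavelets of low order, and
\citet*{ggm} with those of higher order. Daubechies wavelets, which have no closed
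form, were left as an open problem by \citeauthor{gn}.

The closest work to ours is that of \citet{bull}. He obtained a Gumbel limit for
compactly-supported \(\varphi\in C^2,\) assuming that \(\sigma^2_\varphi\) has
one maximum per period, with negative second derivative. Using interval
arithmetic, he confirmed this for Daubechies wavelets and symlets with
\(N=6,\dots,20\) vanishing moments. He conjectured that it is also true for larger
\(N,\) and for other bases. The wavelets with \(N=2,\dots,5\) fall outside his
theorem.

Later, \citet*{cck} built confidence bands by a bootstrap, which avoids the
question of whether a limit law exists. \citet*{kpp} gave approximations with
polynomial error for projection estimates on disjoint blocks, assuming the
variance has finitely many maxima.

In the following, we remove the conditions on smoothness and on
\(\sigma_\varphi^2\) altogether. We prove a Gumbel limit in the white noise model
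for every bounded, compactly-supported \(\varphi,\) on the line and on the
interval. The wavelet enters the centring through a single function \(H,\) for
which we give a one-dimensional integral formula when \(\varphi\in C^1.\)

Bull's condition remains of interest, since it allows \(H\) to be replaced by an
explicit constant. We prove it for all \(N\ge21,\) without a computer. With
Bull's calculations, this settles his conjecture for Daubechies wavelets and
symlets. We also show that the condition fails for some smooth,
compactly-supported wavelets, so a general theorem could not have been reached by
verifying it.

Section~\ref{sec:results} contains our results, and Section~\ref{sec:fourier} the
Fourier approximations behind our work on the conjecture. Proofs are in
Appendix~\ref{app:proofs}.

\section{Results}
\label{sec:results}

Let \(\varphi\) be the real scaling function of an orthonormal multiresolution
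analysis of \(L^2(\R),\) with \(\int\varphi=1.\) Integer shifts of \(\varphi\)
give the same basis, and we do not distinguish between them. Our only standing
assumption is the following.

\begin{assumption}
\label{ass:basis}
\(\varphi\) is bounded, and vanishes outside \([0,L]\) for some \(L\in\N.\)
\end{assumption}

On \(\R,\) we use the functions
\(\varphi_{j,k}(x)\coloneqq2^{j/2}\varphi(2^jx-k).\) On \([0,1],\) we allow any
orthonormal system obtained by replacing those \(\varphi_{j,k}\) within
\(O(2^{-j})\) of an endpoint with \(O(1)\) other functions, of size
\(O(2^{j/2}),\) also supported within \(O(2^{-j})\) of the endpoints. The bases of
\citet*{cdv} are of this form. Given white noise observations
\(dY_t=f(t)\,dt+n^{-1/2}dB_t,\) the projection estimate at resolution \(j\) is
\[\hat f(j)\coloneqq\sum_k\Bigl(\int\varphi_{j,k}\,dY\Bigr)\varphi_{j,k}.\]

Write \(\sfb\coloneqq\sup_t\sigma_\varphi(t),\) and for independent standard
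Gaussians \(Z_k,\) set
\[X(t)\coloneqq\sfb^{-1}\sum_{k\in\Z}\varphi(t-k)Z_k,\qquad
p_T(u)\coloneqq\P\Bigl(\sup_{0\le t<T}\abs{X(t)}>u\Bigr).\]
With \(\Psi\coloneqq1-\Phi\) the standard Gaussian tail, let
\[\Lambda(u)\coloneqq p_{L+1}(u)-p_L(u),\qquad
H(u)\coloneqq\frac{\Lambda(u)}{2\Psi(u)}.\]
Thus \(\Lambda\) is a Gaussian integral of fixed dimension, not involving \(j.\)
Define
\begin{align*}
a(j)&\coloneqq\sqrt{2j\log2},&
b(j)&\coloneqq a(j)-\frac{\log(\pi j\log2)-2\log H(a(j))}{2a(j)},\\
c(j)&\coloneqq\sfb2^{j/2}n^{-1/2},&
x(\gamma)&\coloneqq-\log(-\log(1-\gamma)),
\end{align*}
and let \(u(j,\gamma)\) be the largest solution of
\(2^j\Lambda(u)=-\log(1-\gamma).\) We will see these are well defined for large
\(j.\) Our main result concerns
\[P_j(u)\coloneqq\P\bigl(\norm{\hat f(j)-\E\hat f(j)}_\infty>c(j)u\bigr),\]
which depends on neither \(f\) nor \(n.\)

\begin{theorem}
\label{thm:main}
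Under Assumption~\ref{ass:basis}, fix \(\gamma_0\in(0,1),\) and let
\(j\to\infty.\)
\begin{enumerate}
\item For a basis on \(\R\) or \([0,1],\) and any \(\gamma_j\in(0,\gamma_0],\)
\[\sup_{\gamma\in[\gamma_j,\gamma_0]}
\abs*{\gamma^{-1}P_j\left(\frac{x(\gamma)}{a(j)}+b(j)\right)-1}\to0\]
if and only if \(\log(1/\gamma_j)=o(\sqrt j).\) In particular,
\(P_j(x/a(j)+b(j))\to1-e^{-e^{-x}}\) for each \(x\in\R.\)
\item For a basis on \(\R,\)
\[\sup_{\gamma\in(0,\gamma_0]}\abs*{\gamma^{-1}P_j(u(j,\gamma))-1}=O(2^{-j}).\]
For a basis on \([0,1],\) there is an \(\eps>0\) such that the supremum over
\([2^{-\eps j},\gamma_0]\) is \(O(2^{-\eps j}).\)
\end{enumerate}
\end{theorem}

In part (i), \(H\) may be replaced by any asymptotically equivalent function. To
find one, suppose \(\varphi\in C^1,\) and set
\begin{align*}
\theta(t)&\coloneqq\int_0^t
\frac{\bigl(\sum_k\varphi'(s-k)^2-\sigma_\varphi'(s)^2\bigr)^{1/2}}{\sigma_\varphi(s)}\,ds,\\
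h(\alpha)&\coloneqq\sfb^{-1}\max\bigl\{\sigma_\varphi(t)\cos(\alpha-\theta(t)):
t\in\R,\ \abs{\alpha-\theta(t)}\le\pi/2\bigr\}.
\end{align*}

\begin{theorem}
\label{thm:H}
Under Assumption~\ref{ass:basis}, let \(u\to\infty.\)
\begin{enumerate}
\item If \(\varphi\in C^1,\) then
\[\Lambda(u)\sim\Lambda^*(u)\coloneqq\frac1\pi\int_0^{\theta(1)}
e^{-u^2/2h(\alpha)^2}\,d\alpha.\]
\item If \(\varphi\in C^2,\) and \(\sigma_\varphi\) attains its maximum over
\([0,1)\) at finitely many points \(t_i,\) each with
\(\sigma_\varphi''(t_i)<0,\) then
\[H(u)\to\sum_i\sqrt{1+\upsilon_i},\qquad
\upsilon_i\coloneqq-\frac{\sum_k\varphi'(t_i-k)^2}{\sfb\,\sigma_\varphi''(t_i)}.\]
\end{enumerate}
\end{theorem}

For constant variance, part (i) would reduce to the tube formula of
\citet{hotelling}. \citet*{ktt} give tube formulae for smooth fields of
non-constant variance; here we have only one derivative. The constant
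\(\sqrt{1+\upsilon_i}\) is classical \citep{piterbarg}. Bull's condition is the
case of a single maximum.

\begin{assumption}
\label{ass:max}
\(\varphi\in C^2,\) and \(\sigma_\varphi^2\) has exactly one maximiser \(t_0\) in
\([0,1),\) at which \((\sigma_\varphi^2)''(t_0)<0.\)
\end{assumption}

Under this assumption, we may take
\begin{equation}
\label{eq:b}
b(j)=a(j)-\frac{\log(\pi j\log2)-\log(1+\upsilon_0)}{2a(j)}.
\end{equation}
Theorem 2.3 in the arXiv version of \citet{bull} has
\(\frac12\log(1+\upsilon_0)\) in place of \(\log(1+\upsilon_0),\) and is stated
for wider ranges of \(\gamma.\) Our results show that both points need amending.
Theorem~\ref{thm:main}(ii) recovers those wider ranges, using different
thresholds.

We turn to the conjecture. Write
\(\ph(\xi)\coloneqq\int\varphi(t)e^{-i\xi t}\,dt=\prod_{l\ge1}m(2^{-l}\xi),\) where
the filter \(m\) is a trigonometric polynomial with real coefficients, and set
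\(M\coloneqq\abs m^2.\) Then \(m(0)=1,\) and \(M(\omega)+M(\omega+\pi)=1.\) We say
\(\varphi\) is of \emph{Daubechies type}, of order \(N,\) if
\begin{equation}
\label{eq:daub}
M(\omega)=(1-y)^NP(y),\quad P(y)\coloneqq\sum_{k=0}^{N-1}\binom{N-1+k}{k}y^k,
\quad y\coloneqq\sin^2\frac\omega2.
\end{equation}
This fixes \(\abs m,\) but leaves exponentially many choices of phase. Daubechies
wavelets and symlets are two of them \citep[Chapters 6 and 8]{daub}.

\begin{theorem}\
\label{thm:conj}
\begin{enumerate}
\item Every \(\varphi\) of Daubechies type, of order \(N\ge21,\) satisfies
Assumption~\ref{ass:max}.
\item If \(\varphi\) is of Daubechies type, of order \(2,\) then \(\sfb^2=2\) and
\(H(u)\to1.\)
\item For all large \(N,\) there is a compactly-supported \(\varphi\in C^2,\)
whose wavelet has at least \(N\) vanishing moments, and for which
\(\sigma^2_\varphi\) has more than one maximiser in \([0,1).\)
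\end{enumerate}
\end{theorem}

Taking the cases \(6\le N\le20\) from \citet{bull}, we conclude that \eqref{eq:b}
applies to Daubechies wavelets and symlets of every order \(N\ge6.\) For
\(N=2,\) it applies with \(\upsilon_0=0.\) For \(N=3,4,5,\) we have
\(\varphi\in C^1\) \citep[Chapter 7]{daub}, so the centring is given by
Theorem~\ref{thm:H}(i); we do not determine whether \(H\) converges in these three
cases.

\section{Fourier approximations}
\label{sec:fourier}

To treat infinitely many wavelets at once, we will show that
\(\sigma_\varphi^2\) is close to a sinusoid. Its Fourier coefficients are
\[d_k\coloneqq\int_0^1\sigma_\varphi^2(t)e^{-2\pi ikt}\,dt
=\frac1{2\pi}\int_\R\ph(\xi)\ph(2\pi k-\xi)\,d\xi,\]
with \(d_0=1.\) For large \(N,\) \(\ph\) is concentrated near \([-\pi,\pi],\) so
the main contribution to \(d_1\) should come from \(\xi\in[0,2\pi].\) This
contribution is
\[d_*\coloneqq\frac1\pi\int_0^{\pi/2}G(x)\,dx,\qquad
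G(x)\coloneqq2\ph(\pi+2x)\ph(\pi-2x).\]
We measure everything else by
\[\Delta\coloneqq\abs{d_1-d_*}+\sum_{k\ge2}k^2\abs{d_k}.\]
As we will see, Assumption~\ref{ass:max} follows once \(\Delta<\abs{d_*}.\) An
upper bound on \(\Delta\) needs only the modulus of the filter, and can be had
from the usual transfer operator \citep[\S7.1]{daub}.

\begin{lemma}
\label{lem:upper}
Let \(N\ge21,\) and suppose
\begin{equation}
\label{eq:stop}
M(\omega+\pi)\le\tfrac12\sin^{2N}\omega,\qquad\abs\omega\le\pi/2.
\end{equation}
Then \(\varphi\in C^2,\) and \(\Delta\le0.018\,(0.81)^{N-21}.\) If
\eqref{eq:stop} holds without the factor \(\frac12,\) then still
\(\varphi\in C^2,\) and \(\Delta\le C(0.81)^N\) for an absolute constant \(C.\)
\end{lemma}

The integral \(d_*\) is oscillatory, so a lower bound must involve the phase.
\citet{kl} describe the phase asymptotically for minimum-phase filters, but we
need explicit bounds, valid for any choice. We will control the phase by a sum
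over the zeros of \(m,\) and bound that sum using an identity which involves only
\(\abs m.\) We can then compare \(G\) with a complex Gaussian.

\begin{lemma}
\label{lem:lower}
Let \(\varphi\) be of Daubechies type, of order \(N\ge21.\) Then \eqref{eq:stop}
holds, \(\abs{G(x)}\le e^{-Nx^2/2}\) on \([0,\pi/2],\) and
\(\abs{d_*}\ge\frac15N^{-3/4}.\)
\end{lemma}

Outside the Daubechies family, the phase is much less constrained. We will use
this freedom to make \(d_*\) wind around the origin, which forces the maximiser of
\(\sigma_\varphi^2\) to jump.

\appendix

\section{Proofs}
\label{app:proofs}

We write \(X(t)=\langle v(t),Z\rangle,\) where
\(v(t)\coloneqq\sfb^{-1}(\varphi(t-k))_{k\in\Z},\) so \(\sup_t\norm{v(t)}=1.\) The
variables \(\xi_i\coloneqq\sup_{i\le t<i+1}\abs{X(t)}\) form a stationary
sequence, and \(\xi_i\) is a seminorm of \((Z_{i-L},\dots,Z_i).\) By stationarity,
\begin{equation}
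\label{eq:lambda}
\Lambda(u)=\P(\xi_0>u,\ \xi_1,\dots,\xi_L\le u).
\end{equation}

We first show that \(H\) varies slowly. We use the inequality of
\citet{ehrhard}, in the following form: if \(Z\) is a standard Gaussian vector,
and \(K\) a closed convex set, then \(\Phi^{-1}(\P(Z\in uK))\) is concave in
\(u>0.\)

\begin{lemma}
\label{lem:regular}
\(\Lambda\) is continuous on \((0,\infty).\) As \(u\to\infty,\) we have
\(\Lambda(u)\asymp p_1(u),\) \(1\lesssim H(u)\lesssim u^C\) for some \(C,\) and
\(H(u+y)/H(u)\to1\) uniformly for bounded \(y.\)
\end{lemma}

\begin{proof}
Fix \(T\in\N,\) and write \(p_T(u)=\Psi(u-\delta(u)).\) By Ehrhard's inequality,
\(\delta\) is convex, and so continuous. As \(X\) on \([0,T)\) involves only
\(d\coloneqq T+L\) of the \(Z_k,\)
\[2\Psi(u)\le p_T(u)\le\P(\chi^2_d>u^2)\lesssim u^{d-1}\Psi(u).\]
Since \(\Psi(u-s)\ge e^{us-s^2/2}\Psi(u)\) for \(s\ge0,\) it follows that
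\(0\le\delta(u)\le d\log(u)/u\) for large \(u.\) By convexity, for \(y\ge0,\)
\[0\le\delta(u)-\delta(u+y)\le\frac{2y}u\delta(u/2)=O\left(\frac{y\log u}{u^2}\right).\]
Hence \((u+y)\delta(u+y)-u\delta(u)\to0,\) uniformly for bounded \(y.\) The
function \(H_T\coloneqq p_T/2\Psi\) satisfies
\(H_T(u)\sim\frac12e^{u\delta(u)},\) so \(H_T(u+y)/H_T(u)\to1\) in the same sense.

For \(T\ge L,\) we have
\(p_{T+1}-p_T=\P(\xi_0>u,\ \xi_1,\dots,\xi_T\le u)\le\Lambda.\) As \(X\) on
\([0,L)\) is independent of \(X\) on \([2L,3L),\)
\[2p_L-p_L^2\le p_{3L}\le p_L+2L\Lambda.\]
Thus \(p_L(1-p_L)/2L\le\Lambda\le p_1,\) while \(p_1\le p_T\le Tp_1.\) So
\(H=H_{L+1}-H_L\) has the same order as each of its two terms, and inherits the
stated properties from them.
\end{proof}

Next we count clusters of exceedances, by the standard device of marking the last
exceedance in each. We use Theorem 1 of \citet*{agg}. Suppose each of finitely
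many indicators \(I_i\) is independent of the family of those outside a
neighbourhood \(N_i\ni i,\) and let \(\lambda\coloneqq\sum_i\E I_i.\) Then
\[\abs[\Big]{\P\Bigl(\sum_iI_i=0\Bigr)-e^{-\lambda}}\le\frac1\lambda\sum_i
\Bigl(\sum_{k\in N_i}\E I_i\,\E I_k+\sum_{k\in N_i\setminus\{i\}}\E I_iI_k\Bigr).\]

\begin{lemma}
\label{lem:poisson}
For a basis on \(\R,\) uniformly in large \(j\) and \(u\ge a(j)/2,\)
\[P_j(u)=1-e^{-2^j\Lambda(u)}+O(\Lambda(u)).\]
For a basis on \([0,1],\) the same holds with an additional error
\(O(2^{-2\eps j}),\) for some \(\eps\in(0,1).\)
\end{lemma}

\begin{proof}
Let \(T\coloneqq2^j,\) and
\(I_i\coloneqq1(\xi_i>u,\ \xi_{i+1},\dots,\xi_{i+L}\le u)\) for \(0\le i<T.\) Then
\(\lambda=T\Lambda,\) and we may take \(N_i=\{k:\abs{k-i}\le2L\}.\) For
\(k\ne i,\) \(\E I_iI_k\) vanishes if \(\abs{k-i}\le L,\) and is at most \(p_1^2\)
otherwise. The error above is thus at most \(2(4L+1)p_1^2/\Lambda=O(\Lambda).\)

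If some \(I_i=1,\) then \(\max_{0\le i<T}\xi_i>u.\) Conversely, if \(i\) is the
last index below \(T\) with \(\xi_i>u,\) then either \(I_i=1\) or \(i\ge T-L.\) So
\(p_T=1-e^{-T\Lambda}+O(\Lambda).\) Moving the endpoints of \([0,T)\) by a bounded
amount alters this probability by \(O(p_1)=O(\Lambda).\)

On \(\R,\) the process \(c(j)^{-1}(\hat f(j)-\E\hat f(j))(2^{-j}t)\) has the law
of \(X,\) and the claim follows. On \([0,1],\) it has the law of \(X\) on
\([R,T-R],\) for a fixed \(R.\) Elsewhere it is bounded by a constant times the
norm of a standard Gaussian vector of bounded dimension. This adds an error
\(O(e^{-\eta u^2}),\) for some \(\eta>0.\)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write \(a=a(j).\) By Lemma~\ref{lem:regular}, \(2^j\Lambda(a-1)\to\infty.\) As
\(\Lambda\) is continuous and vanishes at infinity, for large \(j\) and all
\(\gamma\le\gamma_0,\) \(u(j,\gamma)\) exists and exceeds \(a-1.\) Since
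\(\Lambda(u(j,\gamma))=O(2^{-j}\gamma),\) part (ii) follows from
Lemma~\ref{lem:poisson}.

For part (i), let \(u=x/a+b(j),\) with \(x(\gamma_0)\le x\le a.\) By
Lemma~\ref{lem:regular}, \(u-a=x/a+o(1)\) is bounded, and uniformly in \(x,\)
\[2^j\Lambda(u)=2e^{a^2/2}H(u)\Psi(u)
\sim\frac{H(a)}{\sqrt{\pi j\log2}}\,e^{-a(u-a)-(u-a)^2/2}
\sim e^{-x-x^2/2a^2}.\]
Here \(x=x(\gamma)\) for \(\gamma=1-e^{-e^{-x}}\asymp e^{-x},\) and the errors in
Lemma~\ref{lem:poisson} are \(o(\gamma).\) If \(\log(1/\gamma_j)=o(\sqrt j),\)
then \(x(\gamma)=o(a)\) on \([\gamma_j,\gamma_0],\) and we obtain
\(P_j(u)\sim\gamma\) uniformly. If not, then for some \(\eta\in(0,1],\) along a
subsequence, \([\gamma_j,\gamma_0]\) contains a \(\gamma\) with
\(x(\gamma)=\eta a.\) For these \(\gamma,\) we have
\(\gamma^{-1}P_j(u)\to e^{-\eta^2/2}\ne1.\)
\end{proof}

To evaluate \(\Lambda,\) we compare \(X\) locally with a process in the plane. We
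use the inequality of \citet{slepian}: of two continuous centred Gaussian
processes with equal variances, the one with smaller covariances has the
stochastically larger supremum.

\begin{proof}[Proof of Theorem~\ref{thm:H}]
As \(\varphi\in C^1,\) \(m\) has a double zero at \(\pi\)
\citep[Corollary 5.5.4]{daub}. By Poisson summation, \(\sum_k\varphi(t-k)=1,\) and
\(\sum_kk\varphi(t-k)-t\) is constant. As in \citet{bull}, this rules out
degeneracy. Indeed \(\rho\coloneqq\norm v=\sigma_\varphi/\sfb\) is positive, and
the unit vector \(e\coloneqq v/\rho\) satisfies
\(\sum_kke_k(t)/\sum_ke_k(t)=t+\text{const}.\) So \(e'\ne0,\) and
\(e(s)\ne\pm e(t)\) for \(s\ne t.\) Note that \(\theta'=\norm{e'}.\) We call a
term negligible if it is \(o(\Psi(u)),\) and prove (i) in three steps.

\emph{Short intervals.} Fix \(c\in(0,1).\) By uniform continuity of \(e',\) on any
short enough interval \(I,\) the angle between \(e(s)\) and \(e(t)\) lies between
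\(c\abs{\theta(s)-\theta(t)}\) and \(\abs{\theta(s)-\theta(t)}<1.\) Let \(\nu\) be
the measure \((2\pi)^{-1}re^{-r^2/2}\,dr\,d\alpha\) on \((0,\infty)\times\R,\) and
\[B^c(I)\coloneqq\bigcup_{t\in I}\bigl\{(r,\alpha):\abs{\alpha-c\theta(t)}<\pi/2,\
r\rho(t)\cos(\alpha-c\theta(t))>u\bigr\}.\]
Define \(B^1(I)\) likewise. In polar coordinates, \(\nu(B^c(I))\) is the
probability that \(\rho(t)(Z_1\cos c\theta(t)+Z_2\sin c\theta(t))\) exceeds \(u\)
on \(I.\) If \((r,\alpha)\in B^1(I),\) then \((r,c\alpha)\in B^c(I).\) With
Slepian's inequality, this gives
\begin{equation}
\label{eq:slepian}
c\,\nu(B^1(I))\le\nu(B^c(I))\le\P\Bigl(\sup_IX>u\Bigr)\le\nu(B^1(I)).
\end{equation}

\emph{Double exceedances.} Choose \(q\in\N\) so that intervals of length \(2/q\)
are short enough. Set \(J_i\coloneqq[i/q,(i+1)/q),\)
\(A_i\coloneqq\{\sup_{J_i}\abs X>u\},\) and \(B_i\coloneqq B^1(J_i).\) If
\(\abs{i-k}\ge2,\) then by compactness \(\norm{v(s)\pm v(t)}\le2-\eta\) on
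\(J_i\times J_k,\) for some \(\eta>0.\) On \(A_i\cap A_k,\) a standard Gaussian
vector of fixed dimension therefore has norm above \(2u/(2-\eta).\) So
\(\P(A_i\cap A_k)\) is negligible, and by \eqref{eq:lambda},
\[\Lambda(u)=\sum_{i=0}^{q-1}\bigl(\P(A_i\cup A_{i+1})-\P(A_{i+1})\bigr)+o(\Psi(u)).\]
The same argument, applied to \(v(s)-v(t),\) shows that
\(\P(\sup_I\abs X>u)-2\P(\sup_IX>u)\) is negligible for bounded \(I.\)

\emph{Summing.} For small \(\eta>0,\) a point with \(r\le(1+\eta)u\) cannot lie in
two non-adjacent sets \(B_i.\) Let
\(B\coloneqq\bigcup_iB_i=\{rh(\alpha)>u\}.\) At such points,
\(\sum_i1_{B_i\setminus B_{i+1}}=1_B\) and
\(\sum_i1_{B_i\cup B_{i+1}}\le3\cdot1_B.\) Points with larger \(r,\) and bounded
\(\alpha,\) have negligible measure. As \(B_{i+q}\) is \(B_i\) shifted by
\(\theta(1),\) integrating over \(0\le\alpha<\theta(1)\) gives, up to negligible
terms,
\[2\sum_{i=0}^{q-1}\bigl(\nu(B_i\cup B_{i+1})-\nu(B_{i+1})\bigr)=\Lambda^*,\qquad
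2\sum_{i=0}^{q-1}\nu(B_i\cup B_{i+1})\le3\Lambda^*.\]
By \eqref{eq:slepian}, \(\abs{\Lambda-\Lambda^*}\le3(1-c)\Lambda^*+o(\Psi).\) Since
\(\Psi\lesssim\Lambda,\) and \(c\) was arbitrary, (i) follows.

For (ii), \(h\) is continuous and \(\theta(1)\)-periodic, and over a period attains
its maximum \(1\) only at the points \(\theta(t_i).\) In the variable
\(w=\theta(t)-\theta(t_i),\) we have \(1-\rho\sim w^2/2\upsilon_i.\) So as
\(\beta\to0,\)
\[1-h(\theta(t_i)+\beta)\sim\min_w\left(\frac{w^2}{2\upsilon_i}+\frac{(\beta-w)^2}2\right)
=\frac{\beta^2}{2(1+\upsilon_i)}.\]
By Laplace's method, \(\Lambda^*(u)\sim2\Psi(u)\sum_i\sqrt{1+\upsilon_i}.\)
\end{proof}

We now prove the bounds of Section~\ref{sec:fourier}.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
For \(2\pi\)-periodic \(g,\) let
\(\T g(\omega)\coloneqq(Mg)(\omega/2)+(Mg)(\omega/2+\pi).\) This operator is
positive, and by induction on \(l,\)
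\[\int_{-\pi}^\pi\T^lg=\int_{-2^l\pi}^{2^l\pi}g(2^{-l}\xi)\prod_{i=1}^lM(2^{-i}\xi)\,d\xi.\]
Let \(\chi\) be the periodic indicator of \(\pi/2<\abs\omega\le\pi.\) As
\(M\le1,\)
\[E_l\coloneqq\frac1{2\pi}\int_{2^l\pi}^{2^{l+1}\pi}\abs\ph^2
\le\frac1{4\pi}\int_{-\pi}^\pi\T^{l+1}\chi,\qquad l\ge1.\]
Now take \(g(\omega)\coloneqq\abs{\sin(\omega/2)}^N.\) For \(\abs\omega\le\pi,\)
put \(y=\sin^2(\omega/4)\le\frac12,\) so \(g(\omega)=(4y(1-y))^{N/2}.\) By
\eqref{eq:stop}, \(M(\omega/2+\pi)\le\frac12g(\omega)^2.\) Hence
\(\T\chi\le\frac12g^2,\) and
\begin{align*}
\frac{\T(g^2)}g&\le\Bigl(\frac y{4(1-y)}\Bigr)^{N/2}+\tfrac12(4y(1-y)^3)^{N/2}
\le2^{-N}+\tfrac12\bigl(\tfrac{27}{64}\bigr)^{N/2}\eqqcolon\lambda_1,\\
\frac{\T g}g&\le(4(1-y))^{-N/2}+\tfrac12(4y(1-y)^2)^{N/2}
\le2^{-N/2}+\tfrac12\bigl(\tfrac{16}{27}\bigr)^{N/2}\eqqcolon\lambda_2.
\end{align*}
Since \(\cos x\le e^{-x^2/2}\) on \([0,\pi/2],\) the mean of \(g\) is at most
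\(\sqrt{2/\pi N},\) and so
\[E_l\le\tfrac14\sqrt{2/\pi N}\,\lambda_1\lambda_2^{l-1}.\]
At \(N=21,\) we have \(\lambda_1\le5.85\times10^{-5},\) \(\lambda_2\le0.00275,\)
and \(\sqrt{2/\pi N}\le0.1742.\) Increasing \(N\) by one decreases the last two,
and multiplies \(\sqrt{\lambda_1}\) by at most \((27/64)^{1/4}<0.81.\) Thus
\[(32^{l-1}E_l)^{1/2}\le0.0016\,(0.3)^{l-1}(0.81)^{N-21}.\]

For \(r\in\Z+\frac12,\) let \(w_r\ge0\) be given by
\(w_r^2=(2\pi)^{-1}\int_{\abs{\xi-2\pi r}\le\pi}\abs\ph^2.\) Then \(w_{-r}=w_r\)
and \(\sum_rw_r^2=1,\) so \(w\coloneqq w_{1/2}\le2^{-1/2}.\) Over
\(2^{l-1}<r<2^l,\) the \(w_r^2\) sum to \(E_l,\) and by convexity the \(r^4\) sum
to at most \(\frac{31}532^{l-1}.\) By Cauchy-Schwarz,
\[W\coloneqq\sum_{r\ge3/2}r^2w_r\le\sqrt{\frac{31}5}\,\frac{0.0016}{0.7}(0.81)^{N-21}
\le0.0057\,(0.81)^{N-21}.\]
In particular \(\int\xi^2\abs\ph<\infty,\) so \(\varphi\in C^2.\)

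Again by Cauchy-Schwarz, \(\abs{d_k}\le\sum_{r+s=k}w_rw_s.\) The same bound holds
for \(\abs{d_1-d_*},\) omitting the term \(r=s=\frac12.\) Setting
\(U\coloneqq\sum_{r\ge3/2}w_r\le\frac49W,\) and using symmetry,
\begin{align*}
\Delta\le\frac12\sum_{r,s}(r+s)^2w_rw_s-w^2&=4(w+U)(w/4+W)-w^2\\
&\le\tfrac{40}9wW+\tfrac{16}9W^2\le3.154\,W.
\end{align*}
This gives the first claim. Without the factor \(\frac12,\) the bounds on
\(\T\chi,\) \(\lambda_1\) and \(\lambda_2\) at most double. We still have
\(32\lambda_2\le0.18,\) and the same argument gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Differentiating \eqref{eq:daub} gives the well-known formula
\[M(\omega)=\kappa\int_\omega^\pi\sin^{2N-1}s\,ds,\qquad
\kappa\coloneqq\frac{\Gamma(N+\frac12)}{\sqrt\pi\,\Gamma(N)}.\]
By log-convexity of \(\Gamma,\) \(\kappa^2\ge(N-\frac12)/\pi.\)

\emph{The zeros of \(P.\)} This step is due to \citet{ss}. The function
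\((1-y)^{-N}-P(y)\) has positive Taylor coefficients, starting from \(y^N,\) and
equals \(2^{N-1}\) at \(y=\frac12.\) So for complex \(\abs y\le\frac12,\)
\[\abs{1-(1-y)^NP(y)}\le\tfrac12\abs{4y(1-y)}^N.\]
For real \(y,\) this gives \eqref{eq:stop}. Each coefficient of \(P\) is at least
twice the preceding one, so by the Enestr\"om-Kakeya theorem, its zeros lie in
\(\abs y\le\frac12.\) They thus satisfy \(\abs{4y(1-y)}^N\ge2.\) We may therefore
write
\[m(\omega)=Ce^{-i(2N-1)\omega/2}\prod_{k=1}^{2N-1}\sin\frac{\omega-\omega_k}2,\]
where \(\abs{\sin\omega_k}^{2N}\ge2\) for \(k<N,\) and \(\omega_k=\pi\) for
\(k\ge N.\)

\emph{The modulus of \(G.\)} Let
\(F(s)\coloneqq2\kappa\int_0^s(1-t^2)^{N-1}\,dt.\) Then
\[\abs{G(x)}^2\le4M(\pi/2+x)M(\pi/2-x)=1-F(\sin x)^2.\]
The function \(F(s)^2+(1-s^2)^N-1\) vanishes at \(0\) and \(1,\) and has
derivative \((1-s^2)^{N-1}(4\kappa F(s)-2Ns).\) As \(F(s)/s\) is decreasing on
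\((0,1],\) this derivative can change sign there only from positive to negative.
The function is thus nonnegative on \([0,1],\) giving
\(\abs{G(x)}\le\cos^Nx\le e^{-Nx^2/2}.\) Also, by \eqref{eq:stop},
\[\abs{G(0)}=\prod_{l\ge2}M(2^{-l}\pi)\ge1-\tfrac12\sum_{l\ge2}\sin^{2N}(2^{-l}\pi)\ge1-2^{-N}.\]

\emph{A product formula.} For \(l\ge0,\) set
\(\tau_{l,k}\coloneqq\cos(2^{-l-1}\pi-\omega_k).\) The identity
\(2\sin\frac{s+x}2\sin\frac{s-x}2=\cos x-\cos s\) gives
\[\frac{G(x)}{G(0)}=\prod_{l\ge0}\prod_k\frac{\cos(2^{-l}x)-\tau_{l,k}}{1-\tau_{l,k}}.\]
So, writing \(\operatorname{sinc}x=\sin(x)/x,\)
\begin{equation}
\label{eq:mu}
\mu(x)\coloneqq-\frac{G'(x)}{2xG(x)}
=\frac12\sum_{l\ge0}4^{-l}\sum_k\frac{\operatorname{sinc}(2^{-l}x)}{\cos(2^{-l}x)-\tau_{l,k}}.
\end{equation}
Let \(\mu_0\coloneqq\mu(0).\) Level \(l\) contributes
\(-\frac124^{-l}(\log M)''(2^{-l-1}\pi)\) to \(\Re\mu_0.\) This is nonnegative, as
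\(M\) is concave on \([0,\pi/2],\) and equals \(2\kappa^2\) when \(l=0.\) Hence
\(\Re\mu_0\ge0.62N.\) As \(\tau_{0,k}=\sin\omega_k\) vanishes for \(k\ge N,\) we
also obtain
\[\sum_{k<N}\Re\frac1{1-\tau_{0,k}}=4\kappa^2-N.\]

\emph{Sums over the zeros.} The last display yields the identity
\[\sum_{k<N}\frac{\abs{\tau_{0,k}}^2-1}{\abs{1-\tau_{0,k}}^2}
=\sum_{k<N}\left(1-2\Re\frac1{1-\tau_{0,k}}\right)=3N-1-8\kappa^2.\]
The right side is at most \(0.467N,\) and each numerator on the left is at least
\(2^{1/N}-1\ge\log(2)/N.\) Using Cauchy-Schwarz for the second bound, we find
\begin{equation}
\label{eq:level0}
\sum_{k<N}\abs{1-\tau_{0,k}}^{-2}\le0.68N^2,\qquad
\sum_{k<N}\abs{1-\tau_{0,k}}^{-1}\le0.825N^{3/2}.
\end{equation}
For \(l\ge1\) and \(k<N,\) write \(\omega_k=s+it\) and
\(\beta=2^{-l-1}\pi\le\pi/4.\) As \(\abs{\sin\omega_k}^2=\cosh^2t-\cos^2s\ge1,\)
\[\cos(\beta-s)\le(\tfrac12\cos^2\beta+\sin^2\beta)^{1/2}(2\cos^2s+\sin^2s)^{1/2}
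\le\tfrac{\sqrt3}2\cosh t.\]
Therefore
\begin{equation}
\label{eq:level1}
\abs{1-\tau_{l,k}}=\cosh t-\cos(\beta-s)\ge1-\tfrac{\sqrt3}2>\tfrac2{15}.
\end{equation}
For \(k\ge N,\) we have \(\tau_{l,k}\le0\) at every level. Then \eqref{eq:mu}
gives
\begin{equation}
\label{eq:mu0}
0.62N\le\abs{\mu_0}\le\tfrac12(0.825N^{3/2}+N)+\tfrac16(7.5N+N)\le0.84N^{3/2}.
\end{equation}

\emph{The variation of \(\mu.\)} Let \(0\le x\le\frac12.\) Since
\(1-\cos x\le x^2/2\) and \(1-\operatorname{sinc}x\le x^2/6,\) we have
\(\abs{\mu(x)-\mu_0}\le x^2\sum_l16^{-l}\sum_kQ_{l,k},\) where
\[Q_{l,k}\coloneqq\frac1{4\abs{1-\tau_{l,k}}\abs{\cos(2^{-l}x)-\tau_{l,k}}}
+\frac1{12\abs{1-\tau_{l,k}}}.\]
There are three cases.
\begin{enumerate}
\item If \(k\ge N,\) then as \(\cos x\ge\frac78,\) we have
\(Q_{l,k}\le\frac27+\frac1{12}\le0.37.\)
\item If \(k<N\) and \(l\ge1,\) then by \eqref{eq:level1},
\(\abs{\cos(2^{-l}x)-\tau_{l,k}}\ge\frac2{15}-\frac1{32}>\frac1{10},\) so
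\(Q_{l,k}\le19.4.\)
\item If \(k<N\) and \(l=0,\) then \(\tau=\tau_{0,k}\) satisfies
\[\abs{\cos x-\tau}^2-\abs{1-\tau}^2\cos x=(1-\cos x)(\abs\tau^2-\cos x)\ge0.\]
So \(\abs{\cos x-\tau}\ge0.935\abs{1-\tau},\) and by \eqref{eq:level0},
\(\sum_{k<N}Q_{0,k}\le0.182N^2+0.069N^{3/2}.\)
\end{enumerate}
As \(\sum_{l\ge1}16^{-l}=\frac1{15},\) and \(N\ge21,\) we conclude that
\begin{equation}
\label{eq:variation}
\abs{\mu(x)-\mu_0}\le(0.182N^2+0.069N^{3/2}+1.69N)x^2\le0.28N^2x^2.
\end{equation}

\emph{Comparison with a Gaussian.} By substitution, and a rotation of contour,
\[R(x)\coloneqq e^{\mu_0x^2}\int_x^\infty e^{-\mu_0s^2}\,ds
=\frac1{2\mu_0}\int_0^\infty\frac{e^{-s}\,ds}{\sqrt{x^2+s/\mu_0}}.\]
As \(\Re\mu_0>0,\) we have \(\abs{2xR(x)}\le\abs{\mu_0}^{-1}.\) Also
\(R(0)=\frac12\sqrt{\pi/\mu_0}\) and \(R'=2\mu_0xR-1.\) Integrating \((RG)'\) gives
\[\int_0^{1/2}G=R(0)G(0)-R(\tfrac12)G(\tfrac12)
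+\int_0^{1/2}2xR(x)(\mu_0-\mu(x))G(x)\,dx.\]
By \eqref{eq:variation}, the last two terms have total modulus at most
\[\abs{\mu_0}^{-1}\bigl(e^{-N/8}+0.28\sqrt{\pi N/2}\bigr)\le0.37\sqrt N\abs{\mu_0}^{-1}.\]
Further, \(\int_{1/2}^{\pi/2}\abs G\le2N^{-1}e^{-N/8}\le0.07N^{-3/4}.\) Setting
\(z\coloneqq(N/\abs{\mu_0})^{1/2},\) we obtain
\[\pi\sqrt N\abs{d_*}\ge0.886z-0.37z^2-0.07N^{-1/4}.\]
By \eqref{eq:mu0}, \(1.09N^{-1/4}\le z\le1.28,\) where the left endpoint is below
\(0.51.\) The concave function \(0.886z-0.37z^2\) is at least \(0.76N^{-1/4}\) at
both endpoints. So \(\pi\abs{d_*}\ge0.69N^{-3/4},\) which proves the claim.
\end{proof}

It remains to apply these bounds, and to treat the case \(N=2.\)

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
(i) The sequence \(N^{3/4}(0.81)^N\) is decreasing for \(N\ge21,\) and
\(0.018\cdot21^{3/4}<0.18<\frac15.\) By Lemmas~\ref{lem:upper}
and~\ref{lem:lower}, \(\varphi\in C^2\) and \(\Delta<\abs{d_*},\) so
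\(\abs{d_1}>\sum_{k\ge2}k^2\abs{d_k}.\) After a shift and rescaling of its
argument, \(\sigma^2_\varphi\) becomes
\[S(s)=1+2\abs{d_1}\cos s+2\sum_{k\ge2}\abs{d_k}\cos(ks+s_k),\]
for some phases \(s_k.\) Applying Cauchy-Schwarz to each term,
\[-S''(s)\cos s-S'(s)\sin s\ge2\abs{d_1}-2\sum_{k\ge2}k^2\abs{d_k}>0.\]
Thus \(S''(s)\cos s<0\) at every critical point. All local maxima therefore lie in
the arc \(\cos s>0,\) and all critical points in this arc have \(S''<0.\) Two such
points would have a local minimum between them, so there is only one.

(ii) Let \(\lambda\coloneqq(1+\sqrt3)/4\) and \(\lambda'\coloneqq(1-\sqrt3)/4.\) Up
to reflection, \(\varphi\) is the continuous function supported on \([0,3]\) with
refinement coefficients \(\lambda,1-\lambda',1-\lambda,\lambda',\) and values
\(\varphi(1)=2\lambda,\) \(\varphi(2)=2\lambda'\) \citep[Chapters 6 and 7]{daub}.
For \(t\in[0,1],\) let \(V(t)\coloneqq(\varphi(t),\varphi(t+1),\varphi(t+2)).\) As
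the shifts of \(\varphi\) reproduce linear functions,
\[V(t)=(1-t)V(0)+tV(1)+g(t)(1,-2,1),\qquad g(t)\coloneqq\varphi(t)-2\lambda t.\]
The refinement equation becomes
\[g(t/2)=\lambda g(t)+t/4,\qquad g((1+t)/2)=\lambda'g(t)+(1-t)/4.\]
The bounds \(0\le g(t)\le(1-t)/2\) hold at \(0\) and \(1,\) and are preserved by
both relations. They thus hold at dyadic rationals, and so on all of \([0,1].\)

Hence \(V(t)\) lies in the triangle with vertices \(V(0),\) \(V(1),\) and
\(V(0)+\frac12(1,-2,1).\) The first two have squared norm \(2,\) and the third has
squared norm less than \(1.\) So \(\sfb^2=2,\) and for fixed \(T\in\N,\)
\[p_T(u)=\P\Bigl(\max_{k=0,\dots,T}\abs{X(k)}>u\Bigr)+o(\Psi(u))\sim2(T+1)\Psi(u),\]
since the \(X(k)\) are standard Gaussians, with correlations \(-\frac14\) or
\(0.\) It follows that \(H(u)\to1.\)

(iii) We perturb a filter \(m\) of Daubechies type, of order \(N\to\infty.\) By
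Lemma~\ref{lem:lower}, \(q\coloneqq\frac14\int_0^{\pi/8}\abs G\gtrsim N^{-3/4},\)
and \(\int_{\pi/8}^{\pi/2}\abs G=o(q).\) The perturbations are indexed by
\(z=(\alpha,\beta)\in D\coloneqq[-\pi/2,\pi/2]^2,\) and all estimates will be
uniform in \(z.\) Set \(\zeta(z)\coloneqq\sin\alpha+i\sin\beta.\)

\emph{Choosing a phase.} Split \([0,\pi/8]\) into four intervals, on each of which
\(\abs G\) has integral \(q.\) On these, define
\(\vartheta_z(\pi/2+x)+\arg G(x)\) to be \(\pi/2-\alpha,\) \(\alpha-\pi/2,\)
\(\beta\) and \(\pi-\beta\) respectively. Then
\[\int_0^{\pi/8}G(x)e^{i\vartheta_z(\pi/2+x)}\,dx=2q\zeta(z).\]
The function \(\vartheta_z\) is affine in \(z.\) Approximating its three
coefficients in \(L^1,\) at the cost of an error \(o(q)\) above, we may assume it
is continuous, and vanishes at \(\pi/2\) and \(5\pi/8.\) Extend it by zero to
\([0,\pi],\) and then to an odd, \(2\pi\)-periodic function.

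Replacing \(m(\omega)\) by \(e^{i\vartheta_z(2\omega)}m(\omega)\) multiplies
\(\ph(\xi)\) by \(\exp(i\sum_{l\ge0}\vartheta_z(2^{-l}\xi)).\) This preserves
\(\abs G,\) and multiplies \(G(x)\) by \(e^{i\vartheta_z(\pi/2+x)}\) on
\([0,\pi/8].\) For the new filter, we thus have
\begin{equation}
\label{eq:wind}
\pi d_*=2q\zeta(z)+o(q).
\end{equation}

\emph{Restoring compact support.} Let \(S(\omega)\coloneqq\sin^{2N}(\omega/2),\)
and \(\eps\coloneqq N^{-2}.\) As \(\vartheta_z\) vanishes near \(0,\) the function
\((1-e^{i\vartheta_z}(1-\eps S))/S\) is jointly continuous in \(z\) and
\(\omega.\) Let \(R_z\) be its Fej\'er mean, of a degree independent of \(z,\) and
large enough that the error is at most \(\eps/2.\) Then
\(A_z\coloneqq1-SR_z\) has real coefficients, and
\[\abs{A_z-e^{i\vartheta_z}}\le\tfrac32\eps S,\qquad
\tfrac12\eps S\le1-\abs{A_z}^2\le3\eps S.\]
So \((1-\abs{A_z}^2)/S\) is an even, strictly positive trigonometric polynomial.
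Its outer Fej\'er-Riesz factor \(C_z\) has real coefficients, which are continuous
in \(z.\) Set \(B_z(\omega)\coloneqq2^{-N}(1-e^{-i\omega})^NC_z(\omega),\) so that
\(\abs{A_z}^2+\abs{B_z}^2=1,\) and define
\[m_z(\omega)\coloneqq A_z(2\omega)m(\omega)+B_z(2\omega)e^{-i\omega}\overline{m(\omega+\pi)}.\]
This trigonometric polynomial satisfies \(m_z(0)=1,\)
\(\abs{m_z(\omega)}^2+\abs{m_z(\omega+\pi)}^2=1,\) and
\begin{equation}
\label{eq:close}
\abs{m_z(\omega)-e^{i\vartheta_z(2\omega)}m(\omega)}\le4\sqrt\eps\,\abs{\sin\omega}^N.
\end{equation}
For large \(N,\) it has no zeros in \([-\pi/2,\pi/2],\) and so generates an
orthonormal, compactly-supported scaling function \(\varphi_z\)
\citep[\S6.3]{daub}. It also satisfies \eqref{eq:stop} without the factor
\(\frac12.\) The wavelet thus has at least \(N\) vanishing moments, and by
Lemma~\ref{lem:upper}, \(\varphi_z\in C^2\) and \(\Delta=o(q).\)

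By \eqref{eq:close}, the infinite products of the two filters differ by at most
\(4\sqrt\eps\abs\xi.\) As \(\sqrt\eps=o(q),\) \eqref{eq:wind} holds also for
\(\varphi_z,\) and uniformly in \(t,\)
\begin{equation}
\label{eq:sinusoid}
\sigma^2_{\varphi_z}(t)=1+\frac{4q}\pi\bigl(\Re(\zeta(z)e^{2\pi it})+o(1)\bigr).
\end{equation}

\emph{A winding argument.} Fix a large \(N.\) The \(\ph_z\) are pointwise
continuous in \(z,\) are bounded by \(1,\) and have \(\int\xi^2\abs{\ph_z}\)
bounded. The supports of the \(\varphi_z\) are uniformly bounded, so
\(\sigma^2_{\varphi_z}(t)\) is jointly continuous.

Suppose that for every \(z\) it had a unique maximiser \(t(z)\in\R/\Z.\) By
compactness, \(t\) would be continuous on \(D,\) so \(e^{2\pi it(z)}\) would have
winding number zero along \(\partial D.\) On \(\partial D\) we have
\(\abs\zeta\ge1,\) so by \eqref{eq:sinusoid}, \(\zeta(z)e^{2\pi it(z)}\) has
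positive real part, and also has winding number zero. But \(\zeta\) winds once
around the origin, a contradiction.
\end{proof}

\end{document}
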